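\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ap}{\alpha^{\prime}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Sharp Curvature Bound on Scalar Hair\\ at the String--Black-Hole Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider static, asymptotically flat solutions of four-dimensional gravity coupled to the axion--dilaton, or to any other massless sigma model, outside a connected equipotential surface of arbitrary shape. For every areal radius $R\geq 2GM$ we prove that the mean tidal curvature on the surface is at least that of the FJNW solution with the same mass, scalar charge and area, and that only FJNW attains the bound. The minimum grows strictly with the scalar charge. Control of the tidal curvature in string units therefore gives an optimal upper bound on the hair of a string state. At the correspondence point, a relative excess $\eta\ll1$ over the Schwarzschild curvature allows a charge-to-mass ratio of at most $h\simeq(2/e)\sqrt{\eta}\,e^{-1/(2\eta)}$. For the Kretschmann scalar, an excess over Schwarzschild was previously found numerically for spherical solutions at $R=2GM$. We prove it for all exteriors with constant axion and dilaton on the surface, up to a critical radius $R_*\simeq2.35\,GM$, and show that it fails at every larger radius.
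\end{abstract}

\section{Introduction}\label{sec1}

A highly excited string is expected to turn into a black hole when its gravitational radius reaches the string length \cite{Susskind,HP1}. On the way to this point self-gravity shrinks the string, and its long-range fields include a dilaton as well as a metric \cite{HP2,DV,CMW}. The neutral static black hole of the two-derivative theory has no scalar charge. One would like to know how much scalar hair a string can keep near the transition while its exterior is still described by the low-energy action.

Pavone \cite{Pavone} recently addressed this question in spherical symmetry. The exterior is then a Fisher--Janis--Newman--Winicour--Wyman (FJNW) solution \cite{Fisher,JNW,Wyman} or one of its $SL(2,\mathbb R)$ images \cite{BMQ}. Ref.~\cite{Pavone} evaluates the Kretschmann scalar at the areal radius $R=2GM$ and finds, by solving the matching equation numerically, that each hairy solution is more curved there than Schwarzschild. That result concerns a one-parameter family of geometries. It does not say whether a deformed source could carry the same charge at lower curvature. This matters because an individual string state need not be round, and string stars can be deformed \cite{ELT}. The result also uses the exact equality $R=2GM$, whereas the correspondence principle fixes $R/GM$ only to within a factor of order one.

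Methods for treating static geometries without symmetry go back to the uniqueness theorems of Israel and Robinson \cite{Israel,Robinson}. Agostiniani and Mazzieri found quantities that are monotonic along the level sets of the lapse in vacuum \cite{AM}. With Oronzio they extended them to sub-static geometries with harmonic lapse \cite{AMO1}, a class that allows massless scalars. Further inequalities for equipotential boundaries in vacuum are given in \cite{HW,CCF}. In these works the extremal geometry is Schwarzschild and the scalar charge does not appear. Closest to our setting are Yazadjiev's uniqueness theorems \cite{Yaz1,Yaz2}. They single out FJNW when the boundary is a photon sphere with constant scalars, the lapse has no critical points and the target space has non-positive curvature. We use the level-set identities underlying this literature, and we combine the Bochner and Gauss--Bonnet formulas across critical points as in \cite{Stern,MW,AMO2}.

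Our purpose is to find the smallest possible surface curvature at given mass, area and scalar charge. Let $\Sigma$ be an equipotential surface of area $4\pi R^2$ enclosing the source, and let $h=|\mathcal Q|/(2GM)$ be the invariant hair parameter of \cite{Pavone}. Let $\cT$ be the tidal stretching normal to $\Sigma$. Our main result is the following bound on its area average:
\begin{equation}
\av{\cT}\;\geq\;\frac{2GM}{R^3}\;\cE\Big(h^2,\frac{R}{GM}\Big),\qquad R\geq2GM .
\label{intro}
\end{equation}
The right-hand side is the FJNW value. The function $\cE$ equals one at $h=0$ and increases strictly with $h$, and equality holds only for FJNW. The shape of $\Sigma$, the values of the scalars on it and the geometry of the target space are unrestricted. The main step is to construct a quasi-local version of $h^2$ that cannot decrease from infinity toward the source.

Equation~\eqref{intro} shows that hair raises the tidal curvature for every choice of the matching radius. It also gives a lower bound on the Kretschmann scalar. When the axion and dilaton are constant on $\Sigma$ we obtain more: the Kretschmann ordering of \cite{Pavone} holds without spherical symmetry for $2GM\leq R\leq R_*\simeq2.35\,GM$. The radius $R_*$ is optimal, because beyond it a small amount of hair lowers the Kretschmann scalar. At $R=2GM$ both curvatures approach their Schwarzschild values only as $1/\ln(1/h)$, so a small curvature excess forces the hair to be exponentially small.

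Section~\ref{sec2} defines the class of exteriors and derives the properties of $\cE$. The main inequality is proved in Sec.~\ref{sec3}, and the Kretschmann scalar is treated in Sec.~\ref{sec4} and Appendix~\ref{appA}. Section~\ref{sec5} applies the bounds to string states. Appendix~\ref{appB} gives a weaker bound that holds in all dimensions $d+1\geq4$.

\textit{Conventions}: the signature is $(+,-,-,-)$ and all curvatures refer to the Einstein frame. We write $\cK^2=R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}$. Lengths are measured in units $GM=1$ unless $GM$ is displayed. The symbols $O_k$ and $o_k$ denote estimates that may be differentiated $k$ times.

\section{Static exteriors of the tree-level action}\label{sec2}

This section specifies the solutions to be compared, and then examines the spherical ones, which will turn out to be extremal.

\subsection{Field equations and the matching surface}

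We take massless scalars $\Phi^A$ with a smooth, positive-definite target metric $G_{AB}$, so that
\begin{equation}
R_{\mu\nu}=S_{\mu\nu}\equiv\tfrac12\,G_{AB}\,\partial_\mu\Phi^A\partial_\nu\Phi^B .
\end{equation}
The axion--dilaton system has the hyperbolic target metric $d\phi^2+e^{2\phi}d\chi^2$. Compactification moduli may be added. For static fields and $ds^2=N^2dt^2-g_{ij}dx^idx^j$, the Einstein equations are
\begin{equation}
\Delta_gN=0,\qquad \Ric(g)=E+S,\qquad E_{ij}\equiv N^{-1}\nabla_i\nabla_jN .
\label{static}
\end{equation}

By an \emph{exterior} we mean a solution with the following three properties.
\begin{enumerate}
\item It is smooth, with $N>0$, on and outside a smooth, closed, connected surface $\Sigma\subset\mathbb R^3$ of any genus.
\item The lapse $N$ is constant on $\Sigma$.
\item For some $M>0$ the fields behave at large $r$ as
\begin{equation}
g_{ij}=\delta_{ij}+O_1(r^{-1}),\quad
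N=1-\frac{GM}{r}+o_2(r^{-1}),\quad
\Phi^A=\Phi^A_\infty+\frac{\mathcal Q^A}{r}+o_1(r^{-1}).
\label{asym}
\end{equation}
\end{enumerate}
Nothing is assumed about the interior of $\Sigma$. The second property says that the matching surface has uniform redshift, or equivalently uniform local temperature in equilibrium. It holds automatically in spherical symmetry.

Let $\hat n$ be the outward $g$-unit normal to $\Sigma$. We define
\begin{equation}
4\pi R^2=|\Sigma|_g,\qquad
h=\frac{\sqrt{G_{AB}(\Phi_\infty)\mathcal Q^A\mathcal Q^B}}{2GM},\qquad
\cT=-E(\hat n,\hat n),
\end{equation}
and denote by $\av{\cdot}$ the average over $\Sigma$ with the area element of $g$. The tensor $E$ governs geodesic deviation in the static frame. Up to sign, $\cT$ is the spacetime sectional curvature of the two-plane normal to $\Sigma$, so it is invariant under boosts in that plane. For Schwarzschild, $\cT=2/R^3$ and $|\cK|=4\sqrt3/R^3$.

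\subsection{Tidal curvature of the FJNW family}\label{secF}

Set $q=h^2$ and $\omega=\sqrt{1+q}$. The FJNW metric can be written as
\begin{equation}
\begin{gathered}
ds^2=e^{-2y_F}dt^2-e^{2y_F}\left(dp^2+W\,d\Omega_2^2\right),\qquad W=p^2+2p-q,\qquad p>\omega-1,\\
y_F(p,q)=\int_p^\infty\frac{dp'}{W(p')}=\frac1\omega\,\mathrm{arsinh}\frac{\omega}{\sqrt W}.
\end{gathered}
\label{FJNW}
\end{equation}
The scalars follow a target-space geodesic with affine parameter $y_F$ and speed $2h$. The variables of \cite{Pavone} are $m=\omega$, $\nu=-1/\omega$ and $\rho=p+1+\omega$. The areal radius satisfies
\begin{equation}
R_F(p,q)=\sqrt W\,e^{y_F},\qquad \partial_p\ln R_F=\frac pW>0 .
\label{RF}
\end{equation}
It covers $(0,\infty)$ when $q>0$, and it equals $p+2$ when $q=0$.

On any equipotential surface, $\Delta_gN=0$ gives $\cT=H_g|\nabla\ln N|_g$, where $H_g$ is the mean curvature. For the metric \eqref{FJNW} this yields
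\begin{equation}
\cT=\frac{2}{R^3}\,\cE(q,R),\qquad \cE(q,R)\equiv\frac{R\,p}{W}\quad\text{evaluated at}\quad R_F(p,q)=R .
\label{Edef}
\end{equation}
We have $\cE(0,R)=1$, and we extend this value to the horizon $R=2$.

At fixed $q$, Eq.~\eqref{RF} gives $\partial_p\ln\cE=-q/(pW)$, and $\cE\to1$ at infinity. Integrating with $p'=p/w$, we find
\begin{equation}
\ln\cE=\int_p^\infty\frac{q\,dp'}{p'\,W(p')}=\int_0^1\frac{u\,w\,dw}{P(w)},\qquad
u\equiv\frac qp,\qquad P(w)\equiv p+2w-uw^2 .
\label{Eint}
\end{equation}
Thus $\cE>1$ whenever $q>0$. It is convenient to introduce
\begin{equation}
a\equiv P(1)=p+2-u=\frac{R}{\cE}.
\label{adef}
\end{equation}
Since $P$ is concave, $P(w)\geq aw$ on $[0,1]$. This bound justifies the limits taken under the integral below. Jensen's inequality with the measure $2w\,dw$ gives
\begin{equation}
\ln\cE\geq\frac{3u}{3u+6a-4}.
\label{jensen}
\end{equation}

We now show that \emph{$\cE(q,R)$ is strictly increasing in $q$ for every $R\geq2$}. Suppose that two positive values of $q$ give the same $\cE$ at the same $R$. They have the same $a$. They have different $u$, because $p=u+a-2$ and $q=up$. With $v=1/u$, both solve
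\begin{equation}
\Psi(v)\equiv\int_0^1\frac{w\,dw}{1-w^2+(a-2+2w)\,v}=\ln\cE .
\label{Psi}
\end{equation}
If $a\geq2$, then $\Psi$ is strictly decreasing and there cannot be two solutions. If $a<2$, the condition $p>0$ restricts $v$ to $0<v<1/(2-a)$, where $\Psi$ is strictly convex. At the right endpoint $p\to0$, and
\begin{equation}
\Psi\to\ln\frac2a=\ln\cE+\ln\frac2R\leq\ln\cE .
\label{Psiend}
\end{equation}
A strictly convex function that takes one value twice increases strictly beyond the second point. This contradicts Eq.~\eqref{Psiend}. Hence $\cE$ is continuous and injective in $q>0$, and so it is monotonic. It is increasing because $\cE=p\,e^{2y_F}/R>(\omega-1)/R$ diverges as $q\to\infty$. The endpoint $q=0$ is included because $\cE>1$ for $q>0$.

\section{The FJNW family as the minimum of the tidal curvature}\label{sec3}

We now drop spherical symmetry and prove the main result. \emph{Every exterior with $R\geq2$ satisfies}
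\begin{equation}
\av{\cT}\geq\frac{2}{R^3}\,\cE(h^2,R),
\label{main}
\end{equation}
\emph{and equality holds if and only if it is the region outside a sphere of symmetry in the FJNW solution with hair $h$.} For $h=0$ and $R>2$ this solution is Schwarzschild. For $h=0$ and $R=2$ the inequality is strict, since the horizon has $N=0$.

We work with $y=-\ln N$ and the conformal metric $\gamma=N^2g$. Equations~\eqref{static} take the standard form
\begin{equation}
\Delta_\gamma y=0,\qquad \Ric(\gamma)=2\,dy\otimes dy+S\geq0,
\label{conf}
\end{equation}
and $\Phi$ is a harmonic map with respect to $\gamma$. In this section all geometric quantities refer to $\gamma$ unless they carry a label $g$.

\textbf{Strategy.}
\begin{enumerate}
\item Derive two differential inequalities for the integral of $|\nabla y|^2$ over the level sets of $y$.
\item Use them to build a quasi-local hair parameter that is at least $h^2$ at infinity and does not decrease inward.
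\item Compare $\Sigma$ with a sphere in the FJNW solution whose hair is the value of this parameter on $\Sigma$.
\end{enumerate}

\subsection{Level sets of the lapse}

Let $y_0$ be the value of $y$ on $\Sigma$. The maximum principle gives $0<y<y_0$ outside $\Sigma$. Put $f=|\nabla y|$ and $\Sigma_s=\{y=s\}$. Almost every $s$ is a regular value by Sard's theorem. So are all $s$ near $0$, by Eq.~\eqref{asym}, and all $s$ near $y_0$, by the Hopf lemma.

Each regular level set is connected. To see this, note that each of its components bounds a compact region of $\mathbb R^3$. That region must contain the connected surface $\Sigma$, since otherwise the harmonic function $y$ would be constant in it. Two components would therefore be nested, and $y$ would be constant between them. This is impossible at a regular value.

On a regular level set let $n=-\nabla y/f$ be the outward normal, $k$ the second fundamental form and $K$ the Gauss curvature. The mean curvature is $H=\nabla f\cdot\nabla y/f^2$. The flux of $y$ is conserved, and we define two further integrals:
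\begin{equation}
\int_{\Sigma_s}f=4\pi,\qquad I(s)\equiv\int_{\Sigma_s}f^2,\qquad J(s)\equiv\int_{\Sigma_s}Hf .
\label{flux}
\end{equation}

The vector field $f\nabla y$ is $C^1$. Its divergence is $Hf^2$ where $f>0$ and zero elsewhere. The divergence theorem and the coarea formula then give $I(s_2)-I(s_1)=\int_{s_1}^{s_2}J\,ds$ for regular values $s_1<s_2$. Hence $I$ extends to a locally absolutely continuous function with $I'=J$.

To control $J$, set $f_\varepsilon=\sqrt{f^2+\varepsilon}$. The Bochner formula gives
\begin{equation}
f_\varepsilon\,\Delta f_\varepsilon=|\nabla^2y|^2-|\nabla f_\varepsilon|^2+\Ric(\nabla y,\nabla y)\geq0
\end{equation}
everywhere, since $|\nabla f_\varepsilon|\leq|\nabla^2y|$. Where $f>0$, the right-hand side tends to $f^2|k|^2+|\nabla^\top f|^2+f^2\Ric_{nn}$ as $\varepsilon\to0$. Here $\top$ denotes the part tangent to the level set. We integrate $\Delta f_\varepsilon$ over $s_1<y<s_2$, discard the non-negative contribution of $\{f=0\}$, and apply Fatou's lemma and the coarea formula. The result is
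\begin{equation}
J(s_2)-J(s_1)\geq\int_{s_1}^{s_2}B\,ds,\qquad
B(s)\equiv\int_{\Sigma_s}\left(|k|^2+|\nabla^\top\ln f|^2+\Ric_{nn}\right).
\label{bochner}
\end{equation}
Thus $I$ is convex and $I''\geq B$. This and the following second-order inequalities are understood in the sense of measures.

We bound $B$ in two ways. Both use the Cauchy--Schwarz inequality $\int H^2\geq J^2/I$. First, $|k|^2\geq H^2/2$ and Eq.~\eqref{conf} give
\begin{equation}
B\geq\frac{J^2}{2I}+2I+\int_{\Sigma_s}S_{nn}.
\label{B1}
\end{equation}
Second, the Gauss equation reads $|k|^2+\Ric_{nn}=H^2-2K+\mathrm{tr}^\top S$. The level set is connected, so the Gauss--Bonnet theorem gives $\int K\leq4\pi$. Since $S\geq0$,
\begin{equation}
B=\int_{\Sigma_s}\left(H^2-2K+|\nabla^\top\ln f|^2+\mathrm{tr}^\top S\right)\geq\frac{J^2}{I}-8\pi .
\label{B2}
\end{equation}

As $s\to0$, Eq.~\eqref{asym} gives $f/s^2\to1$, $H/s\to2$ and $S_{nn}/f^2\to2h^2$, uniformly on $\Sigma_s$. Hence $I\simeq4\pi s^2$ and $J\simeq8\pi s$, and by convexity $I$ is positive throughout. In terms of $X=\sqrt{I/4\pi}$ we have $X(0)=0$ and $X'(0)=1$, and Eqs.~\eqref{B1} and \eqref{B2} become
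\begin{align}
XX''&\geq X^2+\frac1{8\pi}\int_{\Sigma_s}S_{nn},\label{X1}\\
XX''&\geq X'^2-1 .\label{X2}
\end{align}
In particular $X$ is convex and $X'\geq1$.

\subsection{A monotonic hair parameter}

For FJNW one has $X=W^{-1/2}=\sinh(\omega s)/\omega$. This suggests the definition
\begin{equation}
q(s)\equiv\frac{X'^2-1}{X^2}-1,
\label{qs}
\end{equation}
which equals $h^2$ on every FJNW sphere. In a general exterior $X'^2$ is non-decreasing, so the singular part of $dq$ is non-negative. The absolutely continuous part is
\begin{equation}
q'=\frac{2X'}{X^3}\left(XX''-X'^2+1\right)\geq0,
\end{equation}
by Eq.~\eqref{X2}. Hence $q(s)$ is non-decreasing.

Its initial value is controlled by the other inequality. Near $s=0$, Eq.~\eqref{X1} reads $X''\geq(1+h^2-o(1))X$. Multiplying by $2X'$ and integrating from $0$ gives $X'^2-1\geq(1+h^2-o(1))X^2$. We conclude that
\begin{equation}
h^2\leq q(s)\leq q_0\equiv q(y_0).
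\label{mono}
\end{equation}
The scalar charge has entered only through the asymptotic expansion. No conserved scalar current is needed, and this is why the target space can be arbitrary.

\subsection{Comparison with an FJNW sphere}

Let $X_0$ and $X_0'$ be the values on $\Sigma$, and define $p_0=X_0'/X_0-1$ and $\omega_0=\sqrt{1+q_0}$. Equation~\eqref{qs} is equivalent to
\begin{equation}
W_0\equiv p_0^2+2p_0-q_0=X_0^{-2}.
\end{equation}
So $(p_0,q_0)$ labels a sphere in an FJNW solution. We claim that this sphere is no larger than $\Sigma$.

By Eq.~\eqref{mono} we have $X'^2\leq1+\omega_0^2X^2$ throughout the exterior, and therefore
\begin{equation}
y_0\geq\int_0^{X_0}\frac{dX}{\sqrt{1+\omega_0^2X^2}}=y_F(p_0,q_0).
\end{equation}
The Cauchy--Schwarz inequality applied to the flux in Eq.~\eqref{flux} gives $(4\pi)^2\leq I\,|\Sigma|_\gamma=(4\pi)^2X_0^2e^{-2y_0}R^2$. Together these imply
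\begin{equation}
R\geq\sqrt{W_0}\,e^{y_0}\geq R_F(p_0,q_0).
\label{Rcomp}
\end{equation}
Since $R_F$ increases with $p$, there is a $p_1\geq p_0$ with $R_F(p_1,q_0)=R$.

The conformal relations $H_g=N(H-2f)$ and $|\nabla y|_g=Nf$ give $\int_\Sigma\cT\,dA_g=J-2I=8\pi X_0(X_0'-X_0)$. Equivalently,
\begin{equation}
\av{\cT}=\frac{2}{R^2}\,\frac{p_0}{W_0}.
\label{Tav}
\end{equation}
The ratio $p/W$ decreases with $p$, because $\partial_p(p/W)=-(p^2+q)/W^2$. We may thus replace $p_0$ by $p_1$ and obtain
\begin{equation}
\av{\cT}\geq\frac2{R^3}\,\cE(q_0,R)\geq\frac2{R^3}\,\cE(h^2,R).
\label{chain}
\end{equation}
The last step uses Eq.~\eqref{mono} and the monotonicity proved in Sec.~\ref{secF}. This establishes Eq.~\eqref{main}.

\subsection{The case of equality}\label{secrig}

Since $\cE$ is strictly increasing, equality in Eq.~\eqref{chain} requires $q_0=h^2$. We show that this condition alone forces the exterior to be FJNW.

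If $q_0=h^2$, then $q(s)$ is constant, $X=\sinh(\omega s)/\omega$, and Eq.~\eqref{X2} is saturated. By Eq.~\eqref{B2}, almost every level set is a topological sphere on which $\nabla^\top f=0$ and $\mathrm{tr}^\top S=0$. On these level sets $\Phi$ is constant, and $f=X^2$ by Eq.~\eqref{flux}. By continuity, $f=X(y)^2$ on the open set $\{f>0\}$ and on its closure. That set is therefore also closed, and $y$ has no critical points.

It follows that $\Phi$ depends only on $y$. The harmonic map equation then makes $\Phi(y)$ an affinely parametrized geodesic, whose speed is $2h$ by Eq.~\eqref{asym}. Hence $S_{nn}=2h^2f^2$, and Eq.~\eqref{X1} is saturated as well. The level sets are consequently umbilic. Their mean curvature $H=df/dy$ is constant on each of them, and by the Gauss equation so is $K$. They are round spheres of area $4\pi/X^2$, which the normal flow only rescales. Thus
\begin{equation}
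\gamma=X^{-4}dy^2+X^{-2}d\Omega_2^2=dp^2+W\,d\Omega_2^2,
\end{equation}
which is the FJNW metric \eqref{FJNW}. Conversely, FJNW gives equality by the definition of $\cE$. The proof is complete.

\section{The Kretschmann scalar on the matching surface}\label{sec4}

We next turn to the invariant used in \cite{Pavone}. For a static metric $\cK^2=4|E|^2+4|\mathcal G|^2$, where $\mathcal G=E+S-\frac12(\mathrm{tr}\,S)\,g$ is the Einstein tensor of $g$. Let $\sigma=S(\hat n,\hat n)\geq0$, and let $\tau\geq0$ be the $g$-trace of $S$ along $\Sigma$. Keeping only the normal components and the tangential traces of $E$ and $\mathcal G$, we obtain
\begin{equation}
\cK^2\geq6\,\cT^2+(2\cT-\sigma+\tau)^2+2(\cT-\sigma)^2 ,
\label{Kpt}
\end{equation}
with equality in spherical symmetry. For $\tau=0$ the right-hand side is
\begin{equation}
12\,\cT^2-8\,\cT\sigma+3\sigma^2=12\,\cT^2\,c(\sigma/\cT)^2,\qquad c(u)\equiv\sqrt{1-\tfrac23u+\tfrac14u^2}.
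\label{cdef}
\end{equation}
The function $c$ decreases to its minimum $\sqrt5/3$ at $u=4/3$ and then increases. For FJNW, $\sigma=2q/(R^2W)$ and $\sigma/\cT=u$, so that
\begin{equation}
|\cK|_{\rm FJNW}=\frac{4\sqrt3}{R^3}\,\cE\,c(u).
\label{KF}
\end{equation}
At $R=2$, the product $\cE c(u)$ is the ratio evaluated numerically in \cite{Pavone}.

\subsection{Arbitrary scalar profiles}

Suppose $\cT>0$ at a point of $\Sigma$. If $\sigma\leq2\cT$ we can drop $\tau$ from Eq.~\eqref{Kpt}, and Eq.~\eqref{cdef} gives $\cK^2\geq\frac{20}3\cT^2$. If $\sigma>2\cT$, the first and last terms already exceed $8\cT^2$. Hence $|\cK|\geq\sqrt{20/3}\;\cT$, and this holds trivially where $\cT\leq0$. By Eq.~\eqref{main}, every exterior with $R\geq2$ obeys
\begin{equation}
\av{|\cK|}\geq\frac{4\sqrt3}{R^3}\,\frac{\sqrt5}{3}\,\cE(h^2,R).
\label{Kgen}
\end{equation}
This exceeds the Schwarzschild value once $\cE>3/\sqrt5$. To treat arbitrarily small hair we add a boundary condition.

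\subsection{Constant scalars on the surface and the critical radius}\label{secK}

Assume that $\Phi$ is constant on $\Sigma$, and that the target space is complete, simply connected and of non-positive curvature. The axion--dilaton target has these properties, so all the positive-mass solutions of \cite{Pavone} are included. Define $R_*=2+p_*$ by
\begin{equation}
\int_0^1\frac{w\,dw}{p_*+2w}=\frac13,\qquad\text{that is,}\qquad p_*\ln\Big(1+\frac2{p_*}\Big)=\frac23 .
\label{pstar}
\end{equation}
The integral decreases with $p_*$, so the root is unique. The left-hand side of the second equation is $0.6664\ldots$ at $0.350$ and $0.6675\ldots$ at $0.351$. Hence $2.350<R_*<2.351$.

Our result is the following. \emph{For $2\leq R\leq R_*$, every such exterior other than Schwarzschild satisfies}
\begin{equation}
\av{|\cK|}>\frac{4\sqrt3}{R^3}.
\label{Kmain}
\end{equation}
\emph{For each $R>R_*$, the FJNW solutions with sufficiently small $h>0$ satisfy the opposite strict inequality.}

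We first reduce the scalars to a single geodesic, a step familiar from photon-sphere uniqueness \cite{Yaz1,Yaz2}. Let $\Gamma$ be the geodesic with $\Gamma(0)=\Phi_\infty$ and $\Gamma(y_0)=\Phi|_\Sigma$. Since $y$ is harmonic, $\Gamma(y)$ is a harmonic map. The squared distance between two harmonic maps into a complete, simply connected manifold of non-positive curvature is subharmonic \cite{SY}. The distance between $\Phi$ and $\Gamma(y)$ vanishes on $\Sigma$ and at infinity, so $\Phi=\Gamma(y)$. It follows that $S=2h^2\,dy\otimes dy$, and
\begin{equation}
\tau=0,\qquad \int_\Sigma\sigma\,dA_g=2h^2I,\qquad \frac{\av\sigma}{\av\cT}=\frac{h^2}{p_0}\leq\frac{q_0}{p_0}.
\end{equation}

Let $\tilde c(u)=c(\min\{u,4/3\})$, which is the minimum of $c$ on $[0,u]$. The square root of the quadratic form \eqref{cdef} is a norm in $(\cT,\sigma)$. The triangle inequality and Eq.~\eqref{Tav} therefore give
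\begin{equation}
\av{|\cK|}\geq2\sqrt3\,\av\cT\,c\Big(\frac{h^2}{p_0}\Big)\geq\frac{4\sqrt3}{R^2}\,\frac{p_0}{W_0}\,\tilde c\Big(\frac{q_0}{p_0}\Big).
\end{equation}
The function $(p/W)\,\tilde c(q/p)$ decreases with $p$. This is clear for $u\geq4/3$. For $u<4/3$ we have $-c'/c=(\frac13-\frac u4)/c^2\leq\frac13$, and so
\begin{equation}
\partial_p\ln\Big[\frac pW\,c\Big(\frac qp\Big)\Big]\leq-\frac{p+u}{W}+\frac{u\,(p+2-u)}{3W}<0 .
\end{equation}
We can again replace $p_0$ by $p_1$, with the result
\begin{equation}
\av{|\cK|}\geq\frac{4\sqrt3}{R^3}\,\cF(q_0,R),\qquad \cF\equiv\cE\,\tilde c(u),\qquad q_0\geq h^2 .
\label{KF2}
\end{equation}
Appendix~\ref{appA} proves that $\cF>1$ whenever $q>0$ and $R\leq R_*$. If instead $q_0=0$, the exterior is Schwarzschild by Sec.~\ref{secrig}. This proves Eq.~\eqref{Kmain}.

Finally, fix $R>2$ and let $q\to0$ in the FJNW family, so that $p\to R-2$ and $u\to0$. Equations~\eqref{Eint} and \eqref{cdef} give
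\begin{equation}
\ln\big[\cE\,c(u)\big]=u\left(\int_0^1\frac{w\,dw}{R-2+2w}-\frac13\right)+o(u).
\end{equation}
The bracket is negative exactly when $R>R_*$, which proves the second statement.

\section{The string--black-hole correspondence for general static exteriors}\label{sec5}

The results so far are statements about the tree-level field equations. To apply them to string states we adopt the matching prescription of \cite{Pavone}, which is a heuristic local version of the scalings of \cite{DV}. With $\lambda_s$ the local string length and $\lambda_{\rm loc}\leq1$ the self-gravity parameter, in the self-gravitating regime it reads
\begin{equation}
GM=a_{\rm SH}\,\lambda_{\rm loc}\,\lambda_s,\qquad R=\frac{2a_{\rm SH}\,\lambda_s}{\lambda_{\rm loc}}=\frac{2GM}{\lambda_{\rm loc}^2}.
\label{match}
\end{equation}
Here $a_{\rm SH}$ is a constant of order one. The dilaton may now vary over $\Sigma$, so we set $\lambda_s^2=\ap/\av{e^\phi}$. This agrees with \cite{Pavone} in spherical symmetry.

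We consider the diagnostic $\epsilon_{\ap}=\ap e^{-\phi}|\cK|$ of \cite{Pavone} together with its tidal counterpart $\epsilon_\cT=2\sqrt3\,\ap e^{-\phi}\,\cT$. The two coincide on Schwarzschild. Since $\av{e^\phi\epsilon_\cT}\leq\av{e^\phi}\max_\Sigma\epsilon_\cT$, Eqs.~\eqref{main} and \eqref{match} imply
\begin{equation}
\max_\Sigma\epsilon_\cT\geq\epsilon_0\,\lambda_{\rm loc}^4\,\cE\big(h^2,2\lambda_{\rm loc}^{-2}\big),\qquad \epsilon_0\equiv\frac{\sqrt3}{2a_{\rm SH}^2},
\label{epsT}
\end{equation}
with equality for FJNW. The constant $\epsilon_0$ is the Schwarzschild value at the correspondence point. By Eq.~\eqref{Kgen}, the same bound holds for $\epsilon_{\ap}$ with an extra factor $\sqrt5/3$.

\subsection{Exponentially small hair at the correspondence point}

At $\lambda_{\rm loc}=1$ we have $R=2$. Suppose that $\epsilon_\cT\leq(1+\eta)\,\epsilon_0$ on $\Sigma$. Equation~\eqref{epsT} then gives $h\leq h_{\max}$, where $\cE(h_{\max}^2,2)=1+\eta$. This bound does not depend on $a_{\rm SH}$, and FJNW attains it.

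To evaluate it for small $\eta$, put $\delta=\omega-1$ and $N=e^{-y_F}$. Equations~\eqref{FJNW} and \eqref{RF} give $p+1\pm\omega=R\,e^{(-1\pm\omega)y_F}$. At $R=2$ it follows that
\begin{equation}
e^{\delta y_F}-N^2e^{-\delta y_F}=1+\delta,\qquad \cE=\frac{p}{2N^2}=e^{-\delta y_F}+\frac{\delta}{2N^2}.
\end{equation}
As $\delta\to0$, the first equation forces $y_F\to\infty$ and then $\delta y_F\to0$. Expanding both equations, we find
\begin{equation}
\delta\,(y_F-1)=N^2\left[1+O(N^2)\right],\qquad \cE-1=\frac1{2(y_F-1)}+O(N^2).
\end{equation}
Using $h^2\simeq2\delta$ and eliminating $y_F$ gives
\begin{equation}
h_{\max}=\frac2e\,\sqrt\eta\;e^{-1/(2\eta)}\,\big[1+o(1)\big],\qquad\eta\to0 .
\label{hmax}
\end{equation}
For a ten per cent excess this formula gives $h_{\max}\approx1.6\times10^{-3}$, whatever the shape of the source.

There is a similar statement for the Kretschmann scalar. Along the same family, Eq.~\eqref{adef} gives $u\simeq2(\cE-1)$, so that $\cF-1\simeq(\cE-1)/3\simeq1/[3\ln(1/q)]$. For $q>0$ the function $\cF(q,2)$ is continuous and greater than one, and it diverges as $q\to\infty$. It is therefore bounded away from one outside any neighbourhood of $q=0$. For the exteriors of Sec.~\ref{secK}, minimizing Eq.~\eqref{KF2} over $q_0\geq h^2$ yields
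\begin{equation}
\frac{\av{\epsilon_{\ap}}}{\epsilon_0}\geq1+\frac{1+o(1)}{6\ln(1/h)},\qquad h\to0 .
\end{equation}
The FJNW solutions show that the coefficient $1/6$ cannot be increased.

\subsection{The allowed hair below the correspondence point}

With the calibration $\epsilon_0=1$ of \cite{Pavone}, an exterior can have $\epsilon_\cT\leq1$ on $\Sigma$ only if
\begin{equation}
\cE\big(h^2,2\lambda_{\rm loc}^{-2}\big)\leq\lambda_{\rm loc}^{-4}.
\label{window}
\end{equation}
Every $h$ that satisfies this condition is realized by an FJNW exterior with $\epsilon_\cT\leq1$ on $\Sigma$. Equation~\eqref{window} is thus the exact range of $h$ compatible with this criterion, and deforming the source does not enlarge it.

The range closes linearly in $\zeta=1-\lambda_{\rm loc}$. At its boundary $\ln\cE\simeq4\zeta$ and $a=2\lambda_{\rm loc}^2\simeq2-4\zeta$. Equation~\eqref{jensen} gives $u\to0$, and hence $p=u+a-2\to0$. Equation~\eqref{Eint} then gives $\ln\cE\simeq u/2$. Therefore $u\simeq8\zeta$ and $p\simeq4\zeta$, and the largest allowed hair is
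\begin{equation}
h=\sqrt{up}\simeq4\sqrt2\,(1-\lambda_{\rm loc}).
\end{equation}

\section{Conclusions}

We have determined the minimum of the mean tidal curvature on a connected equipotential surface, among all static exteriors with given mass, scalar charge and areal radius $R\geq2GM$. Only FJNW attains it, and it grows strictly with the charge. The curvature cost of scalar hair found in \cite{Pavone} is therefore not a consequence of spherical symmetry or of the $SL(2,\mathbb R)$ structure. At the correspondence point it confines the hair to the exponentially small range \eqref{hmax}.

The two curvature diagnostics differ in how they depend on the matching radius. The tidal ordering holds for all $R\geq2GM$. The Kretschmann ordering holds for all charges only up to $R_*$, which lies about $17.5$ per cent above $2GM$. Since the correspondence principle does not fix the radius to that accuracy, the tidal curvature is the more robust criterion.

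The strict Kretschmann ordering was proved for scalars that are constant on the surface. For general profiles we have only Eq.~\eqref{Kgen}, and we do not claim that FJNW minimizes $\av{|\cK|}$ exactly. The application to strings relies on the prescription \eqref{match}, and control of string loops is a separate requirement. Rotation, gauge fields and scalar potentials all add a source to the equation for $\ln N$, so they would require a different monotonic quantity.

\appendix

\section{The Kretschmann inequality for the FJNW family}\label{appA}

Here we prove that $\cF=\cE\,\tilde c(u)>1$ for $q>0$ and $0<R\leq R_*$. Let $P_*(w)=p_*+2w$. Elementary integration, with the logarithm eliminated through Eq.~\eqref{pstar}, gives
\begin{equation}
m_0\equiv\int_0^1\frac{w\,dw}{P_*^2}=\frac{1-p_*}{3p_*R_*},\qquad
m_2\equiv\int_0^1\frac{w^3\,dw}{P_*^2}=\frac{2-p_*-2p_*^2}{8R_*}.
\end{equation}
Since $0.350<p_*<0.351$, we have $8(1-p_*)^2<3.4$ and $9p_*(2-p_*-2p_*^2)>4.4$, as well as $(1-p_*)/p_*<13/7$. Hence
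\begin{equation}
\frac{1-p_*}{3}\,m_0<m_2,\qquad R_*m_0<\frac{13}{21}.
\label{mom}
\end{equation}

\paragraph{The product $\cE c(u)$ never equals one.}
Suppose that $\cE c(u)=1$ at a point with $q>0$ and $R\leq R_*$. Define $\xi=c-(1-u/3)$. The identity $c^2=(1-u/3)^2+5u^2/36$ gives $\xi\geq0$ and $c\geq u/3$. Therefore
\begin{equation}
0\leq\xi=\frac{5u^2/36}{c+1-u/3}\leq\frac{5u^2}{36}.
\label{xi}
\end{equation}
By Eq.~\eqref{adef} we have $p=Rc-2+u$, and so
\begin{equation}
p-p_*\leq R_*(c-1)+u=R_*\xi+\frac{1-p_*}{3}\,u .
\end{equation}
Combining this with Eq.~\eqref{mom} gives
\begin{equation}
\int_0^1\frac{wP}{P_*^2}\,dw=\frac13+(p-p_*)\,m_0-u\,m_2\leq\frac13\Big(1+\frac{13}7\xi\Big).
\end{equation}
The Cauchy--Schwarz inequality states that $\int(w/P)\int(wP/P_*^2)\geq(\int w/P_*)^2=1/9$. Equation~\eqref{Eint} then gives the first inequality in
\begin{equation}
\frac{u/3}{1+13\xi/7}\leq\ln\cE\leq\sinh\ln\cE=\frac{1-c^2}{2c}=\frac u3\,\frac{1-3u/8}{c}.
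\end{equation}
Thus $c\leq(1-3u/8)(1+13\xi/7)$. Substituting $c=1-u/3+\xi$, we obtain
\begin{equation}
\frac u{24}\leq\xi\Big(\frac67-\frac{39}{56}u\Big).
\end{equation}
The bracket must be positive, and the maximum of $u(\frac67-\frac{39}{56}u)$ is $\frac{24}{91}$. By Eq.~\eqref{xi}, the right-hand side is at most $\frac{5}{36}\cdot\frac{24}{91}\,u=\frac{10}{273}\,u$. This is less than $u/24$, a contradiction.

\paragraph{The product $\cE c(u)$ exceeds one.}
Fix $q>0$. As $R\to0$, the first integral in Eq.~\eqref{Eint} diverges at the zero of $W$, while $c\geq\sqrt5/3$. Hence $\cE c(u)\to\infty$. By continuity and the previous step, $\cE c(u)>1$ for all $R\leq R_*$. This proves $\cF>1$ when $u\leq4/3$. At $R=2$ it also proves the inequality found numerically in \cite{Pavone}.

\paragraph{Case $u>4/3$.}
Here $\cF=\sqrt5\,\cE/3$. If $a<a_1$ for some $a_1\geq2/3$, Eq.~\eqref{jensen} gives $\ln\cE>2/(3a_1)$. We know that $a=R/\cE<2.4$, so $\ln\cE>5/18$ and $\cE>1.27$. This improves the bound on $a$ to $a<2$, and hence $\ln\cE>1/3$. Finally,
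\begin{equation}
\cF^2>\frac59\,e^{2/3}>\frac59\Big(1+\frac23+\frac29\Big)=\frac{85}{81}>1 .
\end{equation}

\section{Higher dimensions and disconnected surfaces}\label{appB}

Equation~\eqref{B2} needs connected two-dimensional level sets, but Eq.~\eqref{bochner} does not. We show that the latter is enough for a comparison with the Schwarzschild--Tangherlini solution. The monotonicity used here is of the type established in \cite{AM,AMO1}.

Take $d\geq3$ spatial dimensions and a connected manifold with one asymptotically flat end and a compact equipotential boundary $\Sigma$, which may be disconnected. In Eq.~\eqref{asym} replace $r^{-1}$ by $r^{2-d}$ and $2GM$ by $\mu>0$. Define $R$ by $|\Sigma|_g=|S^{d-1}|R^{d-1}$. We claim that
\begin{equation}
\av\cT\geq\frac{(d-1)(d-2)\,\mu}{2R^d},
\label{higher}
\end{equation}
with strict inequality if $\mathcal Q\neq0$. The right-hand side is the Schwarzschild--Tangherlini value.

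Set $\beta=(d-2)/(d-1)$ and $\gamma=N^{2/(d-2)}g$. Then $y$ is harmonic and $\Ric(\gamma)=\beta^{-1}dy\otimes dy+S$. Equation~\eqref{bochner} and $|k|^2\geq H^2/(d-1)$ give
\begin{equation}
I''\geq(1-\beta)\frac{I'^2}{I}+\frac I\beta+\int_{\Sigma_s}S_{nn}.
\end{equation}
The function $X=I^\beta$ therefore obeys $X''\geq X$, strictly near $s=0$ if $\mathcal Q\neq0$. It vanishes at $s=0$ with a slope that depends only on $\mu$. It follows that $X'/X\geq\coth s$ and $X\geq X'(0)\sinh s$. Both are equalities for Schwarzschild--Tangherlini, and both are strict if $\mathcal Q\neq0$.

Let $\mathcal I=\int_\Sigma|\nabla N|_g^2\,dA_g$, which differs from $I(y_0)$ by a power of $N$. Define $R_N$ by $1-N^2=\mu/R_N^{d-2}$ on $\Sigma$, and put $C=(d-2)^2\mu^2|S^{d-1}|/4$. The bound on $X$ says that $\mathcal I$ is at least its Schwarzschild--Tangherlini value at the same lapse, that is, $\mathcal I\geq C/R_N^{d-1}$. The Cauchy--Schwarz inequality applied to the flux $\int_\Sigma|\nabla N|_g\,dA_g=(d-2)\mu|S^{d-1}|/2$ gives $\mathcal I\geq C/R^{d-1}$. A weighted geometric mean of the two bounds is $\mathcal I\geq C/(R_N^{d-2}R)$. Using $H_g=N^{1/(d-2)}(H-f/\beta)$, we conclude that
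\begin{equation}
\int_\Sigma\cT\,dA_g=\frac{\mathcal I}{\beta N^2}\Big(\frac{X'}{X}-1\Big)\geq\frac{2\,\mathcal I}{\beta\,(1-N^2)}\geq\frac{2C}{\beta\mu R}.
\end{equation}
Dividing by the area gives Eq.~\eqref{higher}.

\end{document}
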